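\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage{amssymb,amsmath}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TB}{T_{\mathrm{BH}}}
\newcommand{\AB}{A_{\mathrm{BH}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Through the bottleneck: why the Hawking flux peaks at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\abstract{The Hawking flux of a holographic CFT on a Schwarzschild background was found numerically to be non-monotonic in $\tau\equiv T_\infty/\TB$, the ratio of bath and black hole temperatures. We derive this behaviour in an expansion in the inverse boundary dimension $1/d$. The dual flowing funnel is a black string joined to a planar black hole by a neck, which in equilibrium is a Ricci soliton known as a flying wing. The neck makes the flux proportional to the entropy density of the bath. As a result the flux peaks at $\tau=1-1/d+\mathcal{O}(d^{-3})$ and falls as $\tau^{d-2}$ for $d^{-1/2}\ll\tau\ll1$. For any $d$ we determine the sign of the flux and express its slope at $\tau=1$ through the equilibrium horizon. For $\mathcal{N}=4$ SYM we also compute the flux at large $\tau$ to first subleading order.}
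\maketitle

\section{Introduction}
A black hole placed in a colder environment loses energy by Hawking radiation \cite{Hawking}. For free fields the rate is well understood. Outgoing and ingoing modes are populated independently, at the temperature $\TB$ of the hole and the temperature $T_\infty$ of the surrounding bath \cite{FP}, so cooling the bath always increases the net flux $\Phi$. Much less is known when the quanta interact strongly.

Gauge/gravity duality \cite{Maldacena} turns this question into one in classical gravity. States of a large $N$, strongly coupled CFT on a fixed black hole background correspond to asymptotically AdS solutions with that background as their conformal boundary \cite{HMR,MRW}. In a \emph{black funnel} a single bulk horizon runs from the boundary black hole to the planar horizon that represents the bath. In a \emph{black droplet} the two are disconnected, and no heat flows at order $N^2$. For $\mathcal{N}=4$ SYM on Schwarzschild, the equilibrium funnel was constructed numerically in \cite{SW1}, and droplets in \cite{FLW,SW2}.

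When $\tau\equiv T_\infty/\TB\neq1$ a funnel carries heat, and its horizon is stationary without being Killing \cite{FMS,FW}. Santos \cite{Santos} constructed these solutions numerically for $\tau$ down to $0.557$. He found that as the bath is cooled the flux first grows, reaches a maximum at $\tau\approx0.698$, and then decreases. The decrease was left unexplained, and to our knowledge it has not been derived since.

Analytic flowing horizons are known in other settings. These include a black string falling through a Rindler horizon \cite{EM}, and funnels in global AdS with a large number of dimensions \cite{LSW,ELSTW}. None of them describes a Schwarzschild black hole in an infinite bath of adjustable temperature. For that problem the large dimension membrane theory \cite{ESSTT} is not enough, because the horizon turns a sharp corner precisely where the flux is decided.

In this paper we resolve the corner. In $d$ boundary dimensions we write
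\begin{equation}
\Phi=\AB\,s(T_\infty)\,(\TB-T_\infty)\,H_d(\tau)\,,
\label{eq:main}
\end{equation}
where $\AB$ is the area of the boundary horizon and $s\propto T^{d-1}$ is the entropy density of the plasma. This defines $H_d$. Our main result is that $H_d$ tends to a $d$-independent function $h(\tau)$ at large $d$, and that $h(\tau)=h(1/\tau)$. The flux is therefore dominated by the factor $\tau^{d-1}(1-\tau)$, and has a maximum at
\begin{equation}
\tau_{\max}=1-\frac1d+\mathcal{O}(d^{-3})\,.
\label{eq:taumax}
\end{equation}
We also construct the neck in a cold bath, where $h\propto1/\tau$. At finite $d$ we show that $H_d>0$, give an exact formula for $H_d(1)$, and compute $H_4$ at large $\tau$.

The statements about the sign of $H_d$ and about $H_d(1)$ hold for any funnel with a smooth horizon and the stated asymptotics. The others are asymptotic expansions. As is customary, we assume that these can be continued order by order and approximate a true solution; we do not prove this. In particular, setting $d=4$ in Eq.~\eqref{eq:taumax}, which gives $3/4$, is an extrapolation.

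Section \ref{sec:cons} constructs the funnel at large $d$. Section \ref{sec:hor} studies flowing horizons for any $d$, and section \ref{sec:flux} relates them to the boundary flux. Our results for the flux are derived in section \ref{sec:res} and discussed in section \ref{sec:dis}. Two appendices contain a uniqueness argument and an existence proof.

\section{\label{sec:cons}Constructing the holographic dual}
We seek stationary, spherically symmetric solutions of $R_{MN}=-(d/L^2)g_{MN}$ in $d+1$ dimensions, and set $n=d-2$. Near the conformal boundary $z=0$ the metric must approach the black string
\begin{equation}
\dd s^2=\frac{L^2}{z^2}\left[-f\,\dd t^2+\frac{\dd r^2}{f}+r^2\dd\Omega_n^2+\dd z^2\right],\qquad f=1-\left(\frac{r_0}{r}\right)^{d-3},
\label{eq:string}
\end{equation}
and as $r\to\infty$ it must approach the planar black hole
\begin{equation}
\dd s^2=\frac{L^2}{z^2}\left[-F\,\dd t^2+\dd r^2+r^2\dd\Omega_n^2+\frac{\dd z^2}{F}\right],\qquad F=1-\left(\frac{z}{z_h}\right)^{d}.
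\label{eq:planar}
\end{equation}
We require regularity on the future horizon. As in \cite{Santos}, the bulk horizon has temperature $\TB$ where it meets the boundary. It is convenient to define
\begin{equation}
a\equiv4\pi\TB=\frac{d-3}{r_0}\,,\qquad b\equiv4\pi T_\infty=\frac{d}{z_h}\,.
\end{equation}
With $\Omega_n$ the area of the unit sphere and $G$ the bulk Newton constant, the quantities in Eq.~\eqref{eq:main} are
\begin{equation}
\AB=\Omega_nr_0^n\,,\qquad s(T_\infty)=\frac{1}{4G}\left(\frac{L}{z_h}\right)^{n+1}.
\label{eq:As}
\end{equation}
For $\mathcal{N}=4$ SYM we have $d=4$ and $G=\pi L^3/(2N^2)$.

Now take $d\to\infty$ at fixed $a$ and $b$, so that $r_0$ and $z_h$ grow like $d$. The functions $1-f$ and $1-F$ are exponentially small outside layers of thickness $1/a$ and $1/b$. The exterior of the funnel is then the quadrant $r>r_0$, $z<z_h$ of empty AdS, bounded by two thin walls. Along the first wall the metric is \eqref{eq:string} and along the second it is \eqref{eq:planar}. In each case the field of the other wall is exponentially small.

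The boundary conditions leave no freedom to bend the walls. We shall see that the speed of the flow is exponentially small away from the corner. Each wall therefore obeys the static soap-film equation of \cite{ESSTT}, which for a profile $r(z)$ at temperature $T$ reads
\begin{equation}
\frac{z+r\,r'}{z\,r\sqrt{1+r'^2}}=\frac{4\pi T}{n}\,.
\end{equation}
Near $z=0$ this determines $r'$ as a smooth function of $r$ and $z$, so $r=r_0$ is the only solution with $r(0)=r_0$ and $T=\TB$. For $T=T_\infty$, small deviations from $z=z_h$ grow as $\exp(r^2/2z_h^2)$ and are excluded.

It remains to find the geometry at the corner, which we call the neck. Write
\begin{equation}
\dd s^2=\frac{L^2}{z_h^2}\,\hat g_{ij}\dd x^i\dd x^j+\cR^2\dd\Omega_n^2\,,\qquad \cR=\frac{Lr_0}{z_h}\,e^{\phi/n}\,,
\label{eq:ansatz}
\end{equation}
with $\hat g$ a three-dimensional Lorentzian metric. In terms of the curvature and connection of $\hat g$, the Einstein equation is exactly
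\begin{subequations}
\label{eq:exact}
\begin{align}
R_{ij}-\nabla_i\nabla_j\phi&=\frac1n\,\partial_i\phi\,\partial_j\phi-\frac{b^2}{d}\,\hat g_{ij}\,,\\
\Box\phi+(\nabla\phi)^2&=\frac{n}{n-1}\,a^2e^{-2\phi/n}+\frac nd\,b^2\,.
\end{align}
\end{subequations}
These equations have a regular expansion in $1/d$, whose leading term is
\begin{equation}
R_{ij}=\nabla_i\nabla_j\phi\,,\qquad\Box\phi+(\nabla\phi)^2=a^2+b^2\,.
\label{eq:neck}
\end{equation}
The reduction to dilaton gravity is familiar for a single wall \cite{EGT}, and the necks of topology-changing horizons have been related to two-dimensional Ricci flows in \cite{ES}. Here all three dimensions vary on the same scale.

The boundary conditions follow by expanding Eqs.~\eqref{eq:string} and \eqref{eq:planar} at fixed $X=r-r_0$ and $Y=z_h-z$:
\begin{subequations}
\label{eq:walls}
\begin{align}
\dd\hat s^2&\to-(1-e^{-aX})\,\dd t^2+\frac{\dd X^2}{1-e^{-aX}}+\dd Y^2&&(Y\to\infty)\,,\\
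\dd\hat s^2&\to-(1-e^{-bY})\,\dd t^2+\dd X^2+\frac{\dd Y^2}{1-e^{-bY}}&&(X\to\infty)\,,
\end{align}
\end{subequations}
with $\phi\to aX+bY$ in both cases. Where $X$ and $Y$ are both large the two exponentials add linearly, and all other corrections are required to be small compared with their sum. There is no additive constant in $\phi$, because of the normalisation chosen in Eq.~\eqref{eq:ansatz}.

The problem \eqref{eq:neck}--\eqref{eq:walls} has three properties that we shall use. It does not contain $d$. It is invariant under rescaling the coordinates and rescaling $(a,b)$ inversely. Finally, it is invariant under
\begin{equation}
(a,X)\longleftrightarrow(b,Y)\,,
\label{eq:swap}
\end{equation}
which exchanges the black hole with the bath. This last symmetry is absent at finite $d$.

In equilibrium $a=b$, and we can pass to Euclidean time with period $4\pi/a$. Eq.~\eqref{eq:neck} then says that $(\hat g,\phi)$ is a steady gradient Ricci soliton with $R+|\nabla\phi|^2=2a^2$. Each wall becomes the product of a line and Hamilton's cigar, with $R=a^2$ at the tip of the cigar.

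Solitons of exactly this kind were constructed by Lai \cite{Lai1}, and are called flying wings. We need the following facts. For every $\vartheta\in(0,\pi)$ there is a complete, positively curved, $\mathbb{Z}_2\times O(2)$-symmetric steady gradient soliton on $\mathbb{R}^3$ whose asymptotic cone is a sector of angle $\vartheta$ \cite[Theorem 1.1]{Lai2}. The $O(2)$ fixes a geodesic $\Gamma$ through the critical point $p$ of $\phi$, and the $\mathbb{Z}_2$ exchanges the ends of $\Gamma$. Along both ends the geometry tends to a line times a cigar, with $R\to R(p)\sin^2(\vartheta/2)$ on $\Gamma$. Far from $\Gamma$ it tends to $\mathbb{R}^2\times S^1$ \cite[Theorems 1.5 and 1.6]{Lai3}.

For us $R(p)=2a^2$ and $R\to a^2$, so $\vartheta=\pi/2$. This agrees with the right angle between the two walls. The neck of the Hartle-Hawking funnel is thus the right-angled flying wing, with $O(2)$ acting on Euclidean time, $\Gamma$ the horizon, and the $\mathbb{Z}_2$ acting as \eqref{eq:swap}. Flowing necks near equilibrium are obtained by perturbing it in powers of $1-\tau$. In appendix \ref{app:uniq} we show that this perturbation series is unique, so it too respects \eqref{eq:swap}.

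\section{\label{sec:hor}The horizon and its properties}
In this section and the next, $d$ is arbitrary and we use the physical bulk metric. Let $\xi=\partial/\partial t$ be the stationary Killing field, with $t$ now an ingoing time coordinate. Normalise the generator $\ell$ of the future horizon by $\ell(t)=1$, so that $[\ell,\xi]=0$. On a cut of constant $t$, let $e$ be the unit tangent orthogonal to the spheres and pointing towards the bath, and let $\sigma$ be arc length along $e$. We define $V$, $\kappa$, $B$ and $\omega$ by
\begin{equation}
\ell=\xi+Ve\,,\qquad\nabla_\ell\ell=\kappa\,\ell\,,\qquad\nabla_e\ell=Be+\omega\,\ell\,.
\label{eq:defs}
\end{equation}
Here $V$ is the velocity of the flow, and $\ell$ acts on stationary functions as $V\dd/\dd\sigma$. The vector $Ve$ commutes with $\ell$, so it is a deviation vector and $B=\dd V/\dd\sigma$.

We assume that the horizon is smooth and connected, and that it becomes Killing at its two ends. More precisely, $V$, $B$ and $\ell(\ln\cR)$ tend to zero there, $\omega$ stays bounded, and $\kappa$ tends to $2\pi\TB$ or $2\pi T_\infty$.

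Where $V\neq0$, the expansion is $\theta=\ell\ln(|V|\cR^n)$ and Raychaudhuri's equation reads
\begin{equation}
\ell(\theta)=\kappa\,\theta-\mathcal{B}^2\,,\qquad\mathcal{B}^2\equiv B^2+n\,(\ell\ln\cR)^2\,.
\label{eq:ray}
\end{equation}
Suppose that $V$ never vanishes. Each generator then takes an infinite time to travel from one end to the other, and the only solution of Eq.~\eqref{eq:ray} that stays bounded in the future is
\begin{equation}
\theta(t)=\int_t^\infty\dd t'\,\mathcal{B}^2(t')\,\exp\left(-\int_t^{t'}\kappa\,\dd t''\right)>0\,.
\label{eq:area}
\end{equation}
The inequality is strict because $\cR$ diverges at both ends, and so is not constant. This is the area theorem in the present setting.

The surface gravity $\kappa$ depends on the choice of $t$. A better notion of local temperature comes from
\begin{equation}
\nabla_\ell\xi=\nabla_\xi\ell=(\kappa-V\omega)\,\ell-VBe=B\,\xi+(\kappa-B-V\omega)\,\ell\,.
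\label{eq:gradxi}
\end{equation}
The coefficient of $\ell$ in the last expression does not depend on that choice, and we define
\begin{equation}
2\pi\cT\equiv\kappa-B-V\omega\,.
\label{eq:Tloc}
\end{equation}
By our assumptions, $\cT$ tends to $\TB$ at one end of the horizon and to $T_\infty$ at the other.

\section{\label{sec:flux}Extracting the Hawking flux}
The flux can be read off on the horizon. Let
\begin{equation}
\varpi\equiv(\xi\wedge\dd\xi)(e_0,e_1,e_2)\,,
\end{equation}
where $(e_0,e_1,e_2)$ is an orthonormal frame orthogonal to the spheres, oriented like $(\partial_t,\partial_r,\partial_z)$. In an Einstein space the twist $\star(\xi\wedge\dd\xi)$ of a Killing field is closed. Here it equals $\pm\cR^n\varpi$ times the volume form of the unit sphere, so $\cR^n\varpi$ is constant throughout the bulk.

We first evaluate this constant at the boundary, in Fefferman-Graham gauge and Schwarzschild time. Since the boundary is Ricci flat, the leading terms of the metric are \cite{dHSS}
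\begin{equation}
g_{tt}=-\frac{L^2f}{z^2}\,,\qquad g_{tr}=\frac{L^2}{z^2}\,\frac{16\pi G}{d\,L^{d-1}}\,z^d\,\langle T_{tr}\rangle\,.
\end{equation}
The outgoing flux is $\Phi=-\Omega_nr^nf\langle T_{tr}\rangle$. Using $\xi\wedge\dd\xi=-g_{tt}^2\,\partial_z(g_{tr}/g_{tt})\,\dd t\wedge\dd r\wedge\dd z$, we find
\begin{equation}
\cR^n\varpi=-\frac{16\pi G}{\Omega_n}\,\Phi\,.
\end{equation}

On the horizon, let $l$ be the null vector orthogonal to $e$ and to the spheres with $l\cdot\ell=-1$. The frame $(\ell,e,l)$ has unit volume and the right orientation. We have $\xi\cdot\ell=0$, $\xi\cdot e=-V$ and $\xi\cdot l=-1$, while Eq.~\eqref{eq:gradxi} gives $\dd\xi(l,\ell)=2(\kappa-V\omega)$ and $\dd\xi(\ell,e)=-2VB$. Hence $\varpi=-4\pi V\cT$, and
\begin{equation}
\Phi=\cT\,\frac{\Omega_n\cR^nV}{4G}
\label{eq:clausius}
\end{equation}
at every point of the horizon. The energy flux is the local temperature times the entropy flux, however far the funnel is from equilibrium. In particular $V\propto\cR^{-n}/\cT$, which at large $d$ confines the flow to the neck, as we claimed.

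Eq.~\eqref{eq:clausius} fixes the direction of the flow. If $\Phi\neq0$, then $V$ never vanishes, $\cT$ is positive, and
\begin{equation}
\theta=-\ell(\ln\cT)\,.
\label{eq:thetaT}
\end{equation}
By Eq.~\eqref{eq:area}, $\cT$ strictly decreases along the generators. They therefore run from the hotter end to the colder one, and $\Phi$ has the sign of $\TB-T_\infty$.

If instead $\Phi=0$, then $V=0$ wherever $\cT\neq0$. On any such interval the horizon is Killing and $\cT$ is constant by the zeroth law. Starting from one end, continuity extends this to the whole horizon, so $\TB=T_\infty$. We conclude that $H_d(\tau)>0$ for all $\tau\neq1$.

Near equilibrium we can compute the flux itself. Integrating Eq.~\eqref{eq:ray} along a generator gives $\int\kappa\,\theta\,\dd t=\int\mathcal{B}^2\dd t$. We work to first order in $\TB-T_\infty$, about a temperature $T$. By Eq.~\eqref{eq:thetaT} the left side is $2\pi|\TB-T_\infty|$. On the right side $V=4G\Phi/(\Omega_nT\cR^n)$, so that $B=-n\,\ell(\ln\cR)$, and $\dd t=\dd\sigma/V$. The result is
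\begin{equation}
\Phi=\frac{\pi\,\Omega_nT}{2n(n+1)G}\left[\int\left(\frac{\dd\cR}{\dd\sigma}\right)^2\frac{\dd\sigma}{\cR^{n+2}}\right]^{-1}(\TB-T_\infty)+\ldots\,,
\label{eq:cond}
\end{equation}
where the integral runs over the horizon of the Hartle-Hawking funnel. It converges, since $\cR$ grows exponentially with $|\sigma|$ at one end and linearly at the other. This is the funnel counterpart of the horizon Stokes flow that determines DC conductivities in \cite{DG,BDG}. For $\mathcal{N}=4$ SYM the prefactor is $2\pi N^2T/(3L^3)$.

\section{\label{sec:res}Results}
We begin with the maximum of the flux. In the variables of Eq.~\eqref{eq:ansatz} we have $V=(L/z_h)\hat V$, where $\hat V$ is the velocity measured with $\hat g$, while $\cT$ is the same in both metrics. Using Eq.~\eqref{eq:As}, Eq.~\eqref{eq:clausius} becomes
\begin{equation}
\Phi=\AB\,s(T_\infty)\;e^{\phi}\,\hat V\,\cT\,.
\label{eq:factor}
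\end{equation}
The constant $e^\phi\hat V\cT$ is determined by the neck. At leading order in $1/d$ it is a function of $a$ and $b$ alone, homogeneous of degree one. It changes sign under \eqref{eq:swap}, which reverses $e$. It therefore equals $(\TB-T_\infty)\,h(\tau)$, and
\begin{equation}
H_d(\tau)=h(\tau)+\mathcal{O}(1/d)\,,\qquad h(\tau)=h(1/\tau)\,.
\label{eq:h}
\end{equation}

To find $h(1)$ we insert Eq.~\eqref{eq:ansatz} into Eq.~\eqref{eq:cond} and let $n\to\infty$. In units where $a=1$, and with $\hat\sigma$ the arc length on the edge $\Gamma$ of the flying wing,
\begin{equation}
h(1)=\frac{1}{2I}\,,\qquad I=\int_\Gamma\left(\frac{\dd\phi}{\dd\hat\sigma}\right)^2e^{-\phi}\,\dd\hat\sigma\,.
\end{equation}
Along $\Gamma$ the second derivative of $\phi$ is a component of the Ricci tensor, and so is positive. Also $|\nabla\phi|^2=2-R\to1$ at both ends. Thus $|\dd\phi/\dd\hat\sigma|<1$ and $0<I<2e^{-\phi(p)}$, so $h(1)$ is a finite positive number.

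At fixed $\TB$ we now have
\begin{equation}
\Phi=\AB\,s(\TB)\,\TB\;\tau^{d-1}(1-\tau)\,H_d(\tau)\,.
\label{eq:curve}
\end{equation}
Setting $\tau=1-\zeta/d$ and holding $\zeta$ fixed gives
\begin{equation}
\Phi=\frac{h(1)}{d}\,\AB\,s(\TB)\,\TB\;\zeta\,e^{-\zeta}\left[1+\mathcal{O}(1/d)\right].
\label{eq:scaling}
\end{equation}
The flux rises, peaks at $\zeta=1$ and then decays. All of this happens within $1-\tau=\mathcal{O}(1/d)$, where the neck is a small perturbation of the flying wing.

The symmetry \eqref{eq:swap} locates the peak more precisely. The derivative of Eq.~\eqref{eq:curve} vanishes when
\begin{equation}
\tau=1-\frac1d+\frac{\tau(1-\tau)}{d}\,\frac{H_d'(\tau)}{H_d(\tau)}\,.
\end{equation}
Eq.~\eqref{eq:h} implies $h'(1)=0$, so $H_d'/H_d=\mathcal{O}(1/d)$ near the peak. The last term is then $\mathcal{O}(d^{-3})$, which establishes Eq.~\eqref{eq:taumax}. For $d=4$ it gives $0.75$, about seven per cent above the numerical value $0.698$ of \cite{Santos}.

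\medskip
We next turn to a cold bath, $\tau\ll1$. By \eqref{eq:swap} it is enough to construct the neck for $\tau\gg1$. Choose units with $a^2+b^2=1$ and put $\epsilon=a\simeq1/\tau$. The planar wall is then thin compared with the scale $1/\epsilon$ on which it is pulled by the other wall. Inertia and viscosity balance where its speed is of order $\epsilon$, that is, where $e^{-aX}\sim\epsilon^2$. We accordingly define
\begin{equation}
x=aX+2\ln\epsilon\,,\qquad\rho=\phi+2\ln\epsilon\,.
\end{equation}
In this region the other wall is a Newtonian potential $\epsilon^2U$, with $U=-\frac12e^{-x}$. Its gradient is $\mathcal{O}(\epsilon^3)$, so through second order it only redshifts the time.

The radial equations are solved by the slowly varying black wall of \cite{EST}, with $\epsilon^2$ playing the role of the inverse dimension:
\begin{align}
\dd\hat s^2={}&-\left[1-me^{-\rho}+\mathcal{O}(\epsilon^2)\right]\dd t^2+\left[2+\epsilon^2\left(2U-mu^2e^{-\rho}\right)\right]\dd t\,\dd\rho\nonumber\\
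&-2\epsilon\,mu\,e^{-\rho}\,\dd t\,\dd X+\left[1+\epsilon^2mu^2e^{-\rho}\right]\dd X^2+\ldots\,.
\end{align}
Here $m=e^{P(x)}$ and $u(x)$ are still arbitrary, and primes will denote $\dd/\dd x$. We find their equations from the horizon laws of sections \ref{sec:hor} and \ref{sec:flux}.

The horizon lies at $\rho=P+\mathcal{O}(\epsilon^2)$, and its generator has $\hat V=-\epsilon v$ with $v=P'-u$. Eq.~\eqref{eq:clausius} then says that
\begin{equation}
mv=j
\end{equation}
is constant. On the horizon, the null condition gives $\hat g^{\rho\rho}=\epsilon^2(2uP'-P'^2)$, and the second equation in \eqref{eq:neck} gives $\partial_\rho\hat g^{\rho\rho}=1-\hat g^{\rho\rho}-\epsilon^2(u'+uP')$. It follows that
\begin{equation}
2\kappa=1+\epsilon^2\left(U-\tfrac12u^2+P'^2-u'-uP'\right),\qquad B=-\epsilon^2v'\,,\qquad\hat\omega=-\tfrac12\epsilon u\,,
\end{equation}
where $\hat\omega$ is defined with the unit vector of $\hat g$. Using $v'=-vP'$, Eq.~\eqref{eq:Tloc} becomes
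\begin{equation}
4\pi\cT=1+\epsilon^2\left(U+\tfrac12v^2+2v'-P''-\tfrac12P'^2\right).
\end{equation}
The sphere term in $\mathcal{B}^2$ is $(\ell\phi)^2/n$ and drops out at large $d$. At leading order in $\epsilon$, Eq.~\eqref{eq:ray} is thus $\kappa\theta=B^2$. Together with Eq.~\eqref{eq:thetaT} this gives
\begin{equation}
\left(U+\tfrac12v^2+2v'-P''-\tfrac12P'^2\right)'=\frac{2v'^2}{v}\,.
\end{equation}

In terms of $k=P'$ this reads $U'=kv^2+2k'v+k''+kk'$. It simplifies if we use $\eta=\int_x^\infty v\,\dd x$ as the independent variable and define $y=e^{-x}/v^2$:
\begin{equation}
\frac{\dd v}{\dd\eta}=k\,,\qquad\left(1-\frac{\dd}{\dd\eta}\right)^2k=\frac y2\,,\qquad v\,\frac{\dd y}{\dd\eta}=(1-2k)\,y\,.
\label{eq:ode}
\end{equation}
Upstream, Eq.~\eqref{eq:walls} requires $me^{-x}\to1$. Downstream we exclude the solutions that grow like $e^\eta$, so that the wall falls freely with $v^2\simeq-2U$. It then crosses the future horizon of the other wall, which imposes no further condition. The boundary conditions are therefore
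\begin{equation}
v\to0\,,\quad k\to1\quad(\eta\to0)\,,\qquad\quad k\to\tfrac12\,,\quad y\to1\quad(\eta\to\infty)\,,
\label{eq:bc}
\end{equation}
and the flux is fixed by $1/j=\lim_{\eta\to0}yv$.

In appendix \ref{app:exist} we prove that Eqs.~\eqref{eq:ode} and \eqref{eq:bc} have a solution, and that $j$ is a finite number no smaller than $1/2$. For this solution $e^\phi\hat V\cT=-jT_\infty/\epsilon$, so $h\simeq j\tau$ at large $\tau$. Its image under \eqref{eq:swap} describes a black string falling into a much colder planar horizon, and has $h\simeq j/\tau$. Hence
\begin{equation}
\Phi\simeq j\,\AB\,s(\TB)\,\TB\;\tau^{d-2}\,,\qquad d^{-1/2}\ll\tau\ll1\,.
\label{eq:cold}
\end{equation}
The lower limit ensures that the $1/d$ terms in Eq.~\eqref{eq:exact} are small compared with $\epsilon^2$. The flux thus keeps decreasing well below the peak.

\medskip
Finally, we return to $d=4$, where a hot bath can be treated directly. For $\tau\gg1$ the thermal wavelength is much shorter than $r_0$ and the plasma accretes hydrodynamically, with shear viscosity $s/4\pi$. The fluid/gravity map \cite{BHMR,BLMMS} supplies the bulk dual, which is a funnel. (The same map was recently used to follow the formation of a funnel in gravitational collapse \cite{MSS}.) The ideal flow is that of \cite{Michel,BDE}, and viscous accretion has been studied with other aims, see \cite{CRR} and references therein. We need the first correction to the rate.

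By conformal invariance we may work in the optical metric, in which $g_{tt}=-1$ and the spheres have radius $\varrho=r/\sqrt f$. A prime now denotes the inward derivative $-f\,\dd/\dd r$. Let $w$ be the inward speed, $\gamma=(1-w^2)^{-1/2}$, and $T$ and $s$ the local temperature and entropy density. The fluxes of energy and entropy are
\begin{equation}
|\Phi|=4\pi\varrho^2(Ts+\Pi)\gamma^2w\,,\qquad J=4\pi\varrho^2s\gamma w\,.
\label{eq:fluxes}
\end{equation}
Here $\Pi=-s\Sigma/2\pi$ is the longitudinal viscous stress and $\Sigma$ is the longitudinal shear. Entropy is produced at the rate $J'=3\varrho^2s\Sigma^2/T$.

On the ideal flow $T\gamma=T_\infty$ and $\Sigma=\gamma w'$. Writing $J=(1+\Delta)|\Phi|/T_\infty$, with $\Delta=0$ at infinity, we have to first order
\begin{equation}
\frac{\Pi}{Ts}=-\frac{\gamma^2w'}{2\pi T_\infty}\,,\qquad\Delta'=\frac{3\gamma^2w'^2}{4\pi T_\infty w}\,.
\label{eq:visc}
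\end{equation}
Eliminating $T$ from Eq.~\eqref{eq:fluxes} gives
\begin{equation}
|\Phi|\left(1+4\Delta+\frac{3\Pi}{Ts}\right)=4\pi\varrho^2\,T_\infty s(T_\infty)\,w(1-w^2)\,.
\label{eq:nozzle}
\end{equation}
A regular flow has $w\to0$ at infinity and $w\to1$ at the horizon. It must pass through the maximum of $w(1-w^2)$, at $w=1/\sqrt3$, at the point where $(1+4\Delta+3\Pi/Ts)/\varrho^2$ is largest. To first order we may evaluate this condition at the minimum of $\varrho$, where $r=3r_0/2$ and $\varrho^2=27r_0^2/4$.

With $\chi=r_0/r$, the ideal flow is
\begin{equation}
w(1-w^2)=\frac{3\sqrt3}{2}\,\chi^2(1-\chi)\,,\qquad\frac{\gamma^2w'}{w}=\frac{2}{3\sqrt3\,r_0}\frac{\dd w}{\dd\chi}\,,
\end{equation}
and $\dd w/\dd\chi=\sqrt{3/2}$ at the sonic point. Substituting in Eqs.~\eqref{eq:visc} and \eqref{eq:nozzle}, and using $\pi T_\infty r_0=\tau/4$, we obtain
\begin{equation}
\Phi=-\frac{3\sqrt3\,N^2}{256\pi r_0^2}\,\tau^3\left[\tau-c+\mathcal{O}(\tau^{-1})\right],\qquad c=\frac{8}{\sqrt3}\int_0^{2/3}\left(\frac{\dd w}{\dd\chi}\right)^2\dd\chi-\frac{4}{\sqrt6}\,.
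\label{eq:hot}
\end{equation}
The substitution $\sqrt3\,w-1=\mu\,(3\chi/2-1)$ makes the integral rational,
\begin{equation}
\int_0^{2/3}\left(\frac{\dd w}{\dd\chi}\right)^2\dd\chi=24\int_1^{\sqrt2}\frac{(3\mu^2-2-\mu^3)^2\,\dd\mu}{\mu\,(\mu^3-6\mu+8)(4-\mu^3)^2}\approx0.575\,,
\end{equation}
so that $c\approx1.02$. Equivalently,
\begin{equation}
H_4(\tau)=\frac{3\sqrt3}{2}\left[1-\frac{c-1}{\tau}+\mathcal{O}(\tau^{-2})\right].
\end{equation}
In a hot bath the factor $\tau^3(1-\tau)$ of Eq.~\eqref{eq:curve} thus reproduces the leading power of the $\mathcal{N}=4$ SYM flux, and its first correction to within two per cent.

\section{\label{sec:dis}Discussion}
We have shown that at large $d$ the Hawking flux through a Schwarzschild funnel has a maximum at $\tau=1-1/d+\mathcal{O}(d^{-3})$, has the shape $\zeta e^{-\zeta}$ around it, and falls as $\tau^{d-2}$ in a cold bath. In the bulk the reason is simple. All the heat must pass through the neck. Cooling the bath moves the planar horizon away from the boundary, so the neck forms where the string is thinner.

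Eq.~\eqref{eq:main} states the same thing in field theory language. It is Newton's law of cooling, with a heat transfer coefficient set by the entropy density of the \emph{bath}. Free quanta can leave a black hole whether or not anything surrounds it. At strong coupling, a flux of order $N^2$ is instead limited by the plasma that is already there to carry it. Lowering $T_\infty$ increases the temperature difference but removes that plasma, and below $\tau_{\max}$ the second effect wins. This fits with the absence of an order $N^2$ flux in the Unruh droplet \cite{FLW}. It also shows that the maximum can be derived without reference to the Gregory-Laflamme instability, which was conjectured in \cite{Santos} to set in at the same temperature. We have not studied stability.

Our finite $d$ results can be tested against the existing numerical solutions. Eq.~\eqref{eq:cond} predicts the slope of the flux curve of \cite{Santos} at $\tau=1$ from the static funnel of \cite{SW1}. Eq.~\eqref{eq:thetaT} predicts that the expansion integrates to exactly $|\ln\tau|$ along each generator. Since this is finite, the affine expansion cannot behave as $1/\lambda$ all the way to the ends of a generator with affine parameter $\lambda$, although such a fit was reported in \cite{Santos}.

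Several questions remain. The constants $h(1)$ and $j$ are defined by problems with no free parameters, but we have not evaluated them; the position and shape of the peak do not depend on their values. We have studied the neck near $\tau=1$ and at very small and very large $\tau$, and have not shown that these solutions lie on a single branch. A numerical solution of Eqs.~\eqref{eq:neck} and \eqref{eq:walls} would settle both points. Finally, the range $\tau\lesssim d^{-1/2}$, and with it the Unruh limit at fixed $d$, lies beyond our expansion.

\appendix
\section{\label{app:uniq}Uniqueness of the perturbed neck}
Consider two series in $1-\tau$ about the flying wing, with the same boundary conditions. At the first order at which they differ, the difference $(\gamma_{ij},\delta\phi)$ solves the homogeneous linearisation of Eq.~\eqref{eq:neck} and changes neither temperature. By Eq.~\eqref{eq:cond} it carries no flux. Its twist therefore vanishes, so it is static, and it continues to a smooth perturbation of the Euclidean wing.

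We impose the boundary conditions in the gauge
\begin{equation}
\nabla^j\gamma_{ij}+\gamma_{ij}\nabla^j\phi=\partial_i\left(\tfrac12\gamma^j{}_j+\delta\phi\right).
\end{equation}
Far from the corner $R\simeq a^2(e^{-aX}+e^{-aY})$, so these conditions say that $|\gamma|/R\to0$. With $\Delta_\phi=\nabla^2+\nabla\phi\cdot\nabla$, the linearised equation and the standard soliton identity for $R$ are
\begin{equation}
\Delta_\phi\gamma_{ij}+2R_{ikjl}\gamma^{kl}=0\,,\qquad\Delta_\phi R+2R_{ij}R^{ij}=0\,.
\end{equation}
We now use the inequality of Anderson and Chow \cite{AC}, in the same way as \cite{Lai3}. In three dimensions with $R>0$, any symmetric tensor obeys
\begin{equation}
R\,R_{ikjl}\gamma^{ij}\gamma^{kl}\leq R_{ij}R^{ij}\,|\gamma|^2\,.
\end{equation}
Wherever $\gamma\neq0$ it follows that $\Delta_\phi|\gamma|\geq-2R_{ij}R^{ij}|\gamma|/R$, and hence
\begin{equation}
\left(\Delta_\phi+2\nabla\ln R\cdot\nabla\right)\frac{|\gamma|}{R}\geq0\,.
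\end{equation}
Since $|\gamma|/R$ vanishes at infinity, the maximum principle gives $\gamma=0$. The gauge condition then makes $\delta\phi$ constant, and the boundary conditions set it to zero.

\section{\label{app:exist}Existence of the long-wavelength flow}
Let a dot denote $-\dd/\dd\eta$. With $q=k+\dot k$, Eq.~\eqref{eq:ode} becomes
\begin{equation}
\dot v=-k\,,\qquad\dot k=q-k\,,\qquad\dot q=\tfrac12y-q\,,\qquad v\,\dot y=(2k-1)\,y\,.
\label{eq:sys}
\end{equation}
These equations imply
\begin{equation}
(yv^2)^{\displaystyle\cdot}=-yv\,,\qquad(yv)^{\displaystyle\cdot}=(k-1)\,y\,.
\label{eq:mono}
\end{equation}
We first solve a problem on a finite interval, and then send its length to infinity.

Start at $v=v_0>1$ with $k=q=y/2=k_0\in[\frac12,1]$. For $k_0=\frac12$ these three quantities stay constant. For $k_0>\frac12$, $y$ increases, so $\frac12y-q$ and $q-k$ remain non-negative and $q$ and $k$ increase too. By Eq.~\eqref{eq:mono} nothing diverges while $v>0$. Since $k\geq\frac12$, $v$ reaches zero after a finite interval, and we put $\eta=0$ there.

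The set of $k_0$ for which $k$ exceeds $1$ somewhere is open and contains $k_0=1$. The set for which $k(0)<1$ contains $k_0=\frac12$, and we claim that it is also open. As long as $k\leq1$, Eq.~\eqref{eq:mono} shows that $yv$ does not increase. Beyond a point with values $(v_1,k_1,q_1,y_1)$ we then have $q\leq q_1+y_1v_1\ln(v_1/v)$, and $k$ can grow by at most $2v_1(q_1+y_1v_1)$. This bound tends to zero with $v_1$. If $k(0)<1$, we can therefore choose $v_1$ so that
\begin{equation}
k_1+2v_1(q_1+y_1v_1)<1\,.
\end{equation}
This inequality persists for nearby $k_0$ and forces $k(0)<1$ for them, which proves the claim. The two sets are disjoint, so some $k_0$ belongs to neither. For it, $\frac12\leq k\leq1$, $k(0)=1$ and $\eta/2\leq v\leq\eta$.

We now bound this solution uniformly in $v_0$. Integrating $\dd[e^{-\eta}(k+\eta q)]/\dd\eta=-\frac12\eta e^{-\eta}y$ over its interval of definition gives
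\begin{equation}
\frac12\int\eta\,e^{-\eta}\,y\,\dd\eta\leq1\,.
\label{eq:sum}
\end{equation}
As $y$ decreases with $\eta$, this implies $y(1)\leq2/(1-2/e)<8$. Thus $y<8$ and $q<4$ for $\eta\geq1$. For $\eta\leq1$ the monotonicity of $yv$ gives
\begin{equation}
y\leq\frac{16}{\eta}\,,\qquad q\leq4+8\ln\frac1\eta\,,\qquad1-k\leq12\eta+8\eta\ln\frac1\eta\,.
\label{eq:bounds}
\end{equation}
By the Arzel\`a-Ascoli theorem, a subsequence converges as $v_0\to\infty$ to a solution on $0<\eta<\infty$ with the same bounds. In particular it has $v(0)=0$ and $k(0)=1$.

Since $y$ has a positive limit at infinity, the last equation in \eqref{eq:sys} shows that $\int^\infty(2k-1)\,\dd\eta/v$ converges. As $k$ is monotonic and $v\leq\eta$, we must have $k\to\frac12$. The functions $q$ and $y$ are monotonic and bounded there, so Eq.~\eqref{eq:sys} forces $q\to\frac12$ and $y\to1$. All of the conditions \eqref{eq:bc} are met.

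Finally, $\dd\ln(yv)/\dd\eta=(1-k)/v$ is integrable at $\eta=0$ by Eq.~\eqref{eq:bounds}. Hence $yv$ has a finite, non-zero limit $1/j$. Moreover $y\geq1/(jv)\geq1/(j\eta)$, and Eq.~\eqref{eq:sum} then gives $j\geq\frac12$.

\begin{thebibliography}{99}
\bibitem{Hawking} S.~W.~Hawking, \emph{Particle creation by black holes}, Commun.\ Math.\ Phys.\ {\bf 43} (1975) 199.
\bibitem{FP} V.~P.~Frolov and D.~N.~Page, \emph{Proof of the generalized second law for quasistationary semiclassical black holes}, Phys.\ Rev.\ Lett.\ {\bf 71} (1993) 3902.
\bibitem{Maldacena} J.~M.~Maldacena, \emph{The large $N$ limit of superconformal field theories and supergravity}, hep-th/9711200.
\bibitem{HMR} V.~E.~Hubeny, D.~Marolf and M.~Rangamani, \emph{Hawking radiation in large $N$ strongly-coupled field theories}, arXiv:0908.2270.
\bibitem{MRW} D.~Marolf, M.~Rangamani and T.~Wiseman, \emph{Holographic thermal field theory on curved spacetimes}, arXiv:1312.0612.
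\bibitem{SW1} J.~E.~Santos and B.~Way, \emph{Black funnels}, arXiv:1208.6291.
\bibitem{FLW} P.~Figueras, J.~Lucietti and T.~Wiseman, \emph{Ricci solitons, Ricci flow, and strongly coupled CFT in the Schwarzschild Unruh or Boulware vacua}, arXiv:1104.4489.
\bibitem{SW2} J.~E.~Santos and B.~Way, \emph{Black droplets}, arXiv:1405.2078.
\bibitem{FMS} S.~Fischetti, D.~Marolf and J.~E.~Santos, \emph{AdS flowing black funnels: stationary AdS black holes with non-Killing horizons and heat transport in the dual CFT}, arXiv:1212.4820.
\bibitem{FW} P.~Figueras and T.~Wiseman, \emph{Stationary holographic plasma quenches and numerical methods for non-Killing horizons}, arXiv:1212.4498.
\bibitem{Santos} J.~E.~Santos, \emph{To go or not to go with the flow: Hawking radiation at strong coupling}, arXiv:2003.05454.
\bibitem{EM} R.~Emparan and M.~Mart\'inez, \emph{Black string flow}, arXiv:1307.2276.
\bibitem{LSW} D.~Licht, R.~Suzuki and B.~Way, \emph{The large $D$ effective theory of black strings in AdS}, arXiv:2211.04333.
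\bibitem{ELSTW} R.~Emparan, R.~Luna, R.~Suzuki, M.~Toma\v{s}evi\'c and B.~Way, \emph{Holographic duals of evaporating black holes}, arXiv:2301.02587.
\bibitem{ESSTT} R.~Emparan, T.~Shiromizu, R.~Suzuki, K.~Tanabe and T.~Tanaka, \emph{Effective theory of black holes in the $1/D$ expansion}, arXiv:1504.06489.
\bibitem{EGT} R.~Emparan, D.~Grumiller and K.~Tanabe, \emph{Large $D$ gravity and low $D$ strings}, arXiv:1303.1995.
\bibitem{ES} R.~Emparan and R.~Suzuki, \emph{Topology-changing horizons at large $D$ as Ricci flows}, arXiv:1905.01062.
\bibitem{Lai1} Y.~Lai, \emph{A family of 3d steady gradient solitons that are flying wings}, arXiv:2010.07272.
\bibitem{Lai2} Y.~Lai, \emph{3D flying wings for any asymptotic cones}, arXiv:2207.02714.
\bibitem{Lai3} Y.~Lai, \emph{$O(2)$-symmetry of 3D steady gradient Ricci solitons}, arXiv:2205.01146.
\bibitem{dHSS} S.~de Haro, S.~N.~Solodukhin and K.~Skenderis, \emph{Holographic reconstruction of spacetime and renormalization in the AdS/CFT correspondence}, hep-th/0002230.
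\bibitem{DG} A.~Donos and J.~P.~Gauntlett, \emph{Navier-Stokes equations on black hole horizons and DC thermoelectric conductivity}, arXiv:1506.01360.
\bibitem{BDG} E.~Banks, A.~Donos and J.~P.~Gauntlett, \emph{Thermoelectric DC conductivities and Stokes flows on black hole horizons}, arXiv:1507.00234.
\bibitem{EST} R.~Emparan, R.~Suzuki and K.~Tanabe, \emph{Evolution and endpoint of the black string instability: large $D$ solution}, arXiv:1506.06772.
\bibitem{BHMR} S.~Bhattacharyya, V.~E.~Hubeny, S.~Minwalla and M.~Rangamani, \emph{Nonlinear fluid dynamics from gravity}, arXiv:0712.2456.
\bibitem{BLMMS} S.~Bhattacharyya, R.~Loganayagam, I.~Mandal, S.~Minwalla and A.~Sharma, \emph{Conformal nonlinear fluid dynamics from gravity in arbitrary dimensions}, arXiv:0809.4272.
\bibitem{MSS} D.~Mateos, A.~Serantes and P.~Sol\'e-Vilar\'o, \emph{Gravitational collapse at the boundary}, arXiv:2612.39745.
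\bibitem{Michel} F.~C.~Michel, \emph{Accretion of matter by condensed objects}, Astrophys.\ Space Sci.\ {\bf 15} (1972) 153.
\bibitem{BDE} E.~Babichev, V.~Dokuchaev and Yu.~Eroshenko, \emph{Black hole mass decreasing due to phantom energy accretion}, gr-qc/0402089.
\bibitem{CRR} M.~Chabanov, L.~Rezzolla and D.~H.~Rischke, \emph{General-relativistic hydrodynamics of non-perfect fluids: 3+1 conservative formulation and application to viscous black-hole accretion}, arXiv:2102.10419.
\bibitem{AC} G.~Anderson and B.~Chow, \emph{A pinching estimate for solutions of the linearized Ricci flow system on 3-manifolds}, Calc.\ Var.\ Partial Differential Equations {\bf 23} (2005) 1.
\end{thebibliography}
\end{document}
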